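\documentclass{article}
\title{Symplectic and orthogonal Schur measures via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of Betea's theorem that the symplectic and orthogonal Schur measures are determinantal. When the Schur function is evaluated on a finite alphabet, Lagrange interpolation in the variable $z+z^{-1}$ produces the normalization and the correlation kernel. General specializations follow by truncating a Taylor series. The argument covers both measures at once, under the original hypotheses, and includes a proof of absolute convergence.
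\end{abstract}

\section{Introduction and main results}

\paragraph{Background.} The Schur measure weights a partition by a product of two Schur functions, and Okounkov~\cite{oko} showed that its correlation functions are determinants. Betea~\cite{b18, b20} replaced one of the two factors by a universal symplectic or orthogonal character~\cite{kt}, and proved that the resulting complex measures are again determinantal. This is Theorem~1 of~\cite{b20}, and it is the subject of this note.

Betea's proof takes place in fermionic Fock space. It needs Baker's half-vertex operators~\cite{bak}, their commutation relations with the fermionic fields, and a Wick lemma derived from a Cauchy determinant of type $BC$. For finite alphabets, a second proof by Macdonald difference operators is sketched in~\cite{b18}. Cuenca and Mucciconi~\cite[Theorem~5.18 and Remark~5.21]{cm} recover the symplectic kernel from their symplectic Schur process. They adapt the method of Borodin and Rains~\cite{br}, in which the Eynard--Mehta theorem expresses the kernel through the inverse of a Gram matrix, and that inverse must then be computed. Some special cases were recently treated with other vertex operators by Cai, Jiang, Jing, Li and Ye~\cite{cjjly}.

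Our proof starts from the observation that, up to a common factor, the columns of the Jacobi--Trudi matrices of $sp_\lambda$ and $o_\lambda$ are generated by polynomials in $z+z^{-1}$. We are free to choose a basis of these polynomials. In the Lagrange basis the Gram matrix is the identity, so there is nothing to invert, and the basis elements are exactly the residues of Betea's integrand. The only determinant we evaluate is Vandermonde's. The only fact we quote about symmetric functions is the bialternant formula for Schur polynomials.

The closest earlier arguments are that of~\cite{cm} and Johansson's proof of Okounkov's theorem~\cite{joh1} (see also~\cite[Section~5]{bg}), which treats the Schur measure as a biorthogonal ensemble and inverts a Cauchy matrix. Our use of the Cauchy--Binet formula is the standard one for such ensembles~\cite{bor, tw}. Summing Lagrange polynomials by residues is also a familiar way to reach double contour integrals in random matrix theory; see~\cite{joh2}, and~\cite{cc, cz} for recent families of such kernels. The polynomials in our convergence estimate are the classical generalized Faber polynomials~\cite{sue}.

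\paragraph{Outline.} Below we state the theorem and the two propositions from which it follows. Section~\ref{sec:proof} contains complete proofs, and Section~\ref{sec:rem} a few remarks.

\paragraph{Main results.} Our notation is that of~\cite{b20, mac}. A specialization $\rho$ is given by complex numbers $p_k(\rho)$, $k \geq 1$. It determines
\[
H(\rho; z) = \exp \sum_{k \geq 1} \frac{p_k(\rho) z^k}{k} = \sum_{k \geq 0} h_k(\rho) z^k,
\]
and we put $h_k = 0$ for $k < 0$. An alphabet $Y = (y_1, \dots, y_N)$ is the specialization with $p_k(Y) = \sum_i y_i^k$, so that $H(Y; z) = \prod_i (1-y_i z)^{-1}$. Define
\begin{equation} \label{eq:jt}
\begin{gathered}
s_\lambda = \det [h_{\lambda_i-i+j}], \qquad sp_\lambda = \tfrac12 \det [h_{\lambda_i-i+j} + h_{\lambda_i-i-j+2}], \\
o_\lambda = \det [h_{\lambda_i-i+j} - h_{\lambda_i-i-j}],
\end{gathered}
\end{equation}
where $1 \leq i, j \leq \ell(\lambda)$ and all three functions equal $1$ on the empty partition. Given specializations $\rho^+$ and $\rho^-$, let
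\begin{gather}
m_{sp}(\lambda) = \frac{sp_\lambda(\rho^+) s_\lambda(\rho^-)}{Z_{sp}}, \qquad m_{o}(\lambda) = \frac{o_\lambda(\rho^+) s_\lambda(\rho^-)}{Z_{o}}, \notag \\
Z_{sp/o} = \exp \sum_{k \geq 1} \left( \frac{p_k(\rho^+) p_k(\rho^-)}{k} \pm \frac{p_{2k}(\rho^-)}{2k} - \frac{p_k(\rho^-)^2}{2k} \right), \label{eq:Z}
\end{gather}
with the upper sign for $sp$ and the lower sign for $o$.

\begin{thm}[Betea] \label{thm:corr}
Suppose that $k^{-1} p_k(\rho^\pm) = O(r_\pm^k)$, where $r_+ > 0$ and $0 < r_- < \min(1, 1/r_+)$. Then $m_{sp}$ and $m_o$ are absolutely summable, have total mass $1$, and satisfy
\begin{equation} \label{eq:corr}
m_{sp/o} \big( \{k_1, \dots, k_n\} \subset \{\lambda_i - i + 1/2 : i \geq 1\} \big) = \det [K_{sp/o}(k_i, k_j)]_{1 \leq i, j \leq n}
\end{equation}
for all distinct $k_1, \dots, k_n \in \Z + 1/2$. Here
\begin{align*}
K_{sp}(k, l) &= \oint \oint \frac{F(z)}{F(w)} \frac{1-w^2}{(1-wz)(1-w/z)} \frac{\dx w \, \dx z}{(2 \pi \im)^2 z^{k+3/2} w^{-l+1/2}}, \\
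K_{o}(k, l) &= \oint \oint \frac{F(z)}{F(w)} \frac{1-z^2}{(1-wz)(1-w/z)} \frac{\dx w \, \dx z}{(2 \pi \im)^2 z^{k+3/2} w^{-l+1/2}},
\end{align*}
with $F(z) = H(\rho^+; z) / \big( H(\rho^-; z) H(\rho^-; z^{-1}) \big)$. The contours are any simple closed counterclockwise curves around $0$ on which
\begin{equation} \label{eq:contours}
r_- < |w| < |z| < \min(1/|w|, 1/r_+, 1/r_-).
\end{equation}
\end{thm}

All the algebra is contained in the following special case.

\begin{prop} \label{prop:finite}
Theorem~\ref{thm:corr} holds if $\rho^-$ is an alphabet of $N$ distinct nonzero numbers of modulus at most $r_-$ and $k_1, \dots, k_n > -N$.
\end{prop}

To pass to the general case we need one estimate. Write $x_i = \lambda_i - i + 1$ throughout, and let $[z^x]$ denote coefficient extraction. For $\delta \in \{0, 1\}$ and a power series $\Phi$ with $\Phi(0) = 1$, set
\begin{equation} \label{eq:D}
u_\delta(z) = z^{-1} + \delta z, \qquad D^\delta_\lambda(\Phi) = \det \big[ \, [z^{x_i}] \, \Phi(z) u_\delta(z)^{j-1} \big]_{1 \leq i, j \leq N}, \qquad N \geq \ell(\lambda).
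\end{equation}
We will see that this does not depend on $N$, and that it includes all three determinants~\eqref{eq:jt}.

\begin{prop} \label{prop:bound}
Let $0 < r < R$ and $\delta r R < 1$. Suppose that $\Phi$ is holomorphic in a neighborhood of the disc $|z| \leq R$, that $\Phi(0) = 1$, and that $M^{-1} \leq |\Phi| \leq M$ on this disc. Then $|D^\delta_\lambda(\Phi)| \leq C r^{-|\lambda|}$ for all $\lambda$, where $C$ depends only on $\delta, r, R, M$.
\end{prop}

\section{The proofs} \label{sec:proof}

\paragraph{A common form for the two measures.} If $\lambda_N = 0$, then $x_N = 1-N$ and the last row of the matrix in~\eqref{eq:D} is $(0, \dots, 0, 1)$. Hence $D^\delta_\lambda$ does not depend on $N$. By column operations, it is also unchanged if each $u_\delta^{j-1}$ is replaced by a monic polynomial of degree $j-1$ in $u_\delta$.

The $(i,j)$ entries of the three matrices in~\eqref{eq:jt} are the coefficients of $z^{x_i}$ in $H(\rho; z)$ times, respectively,
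\[
z^{1-j}, \qquad z^{1-j} + z^{j-1}, \qquad (1-z^2)(z^{1-j} + z^{3-j} + \dots + z^{j-1}).
\]
The two sums are invariant under $z \mapsto z^{-1}$, so they are polynomials of degree $j-1$ in $u := u_1$. They are monic, once the factor $\frac12$ is absorbed into the first symplectic column. Therefore
\begin{equation} \label{eq:common}
s_\lambda(\rho) = D^0_\lambda(H(\rho; \cdot)), \qquad sp_\lambda(\rho^+) = D^1_\lambda(\Phi_{sp}), \qquad o_\lambda(\rho^+) = D^1_\lambda(\Phi_o),
\end{equation}
where $\Phi_{sp}(z) = H(\rho^+; z)$ and $\Phi_o(z) = (1-z^2) H(\rho^+; z)$.

From now on we treat both cases together and drop the subscripts $sp$ and $o$. The function $\Phi$ is holomorphic for $|z| < 1/r_+$ and has no zeros with $|z| < \min(1, 1/r_+)$. From
\begin{equation} \label{eq:u}
(1-wz)(1-w/z) = w \big( u(w) - u(z) \big), \qquad 1-w^2 = -w^2 u'(w),
\end{equation}
we see that both kernels take the same form: for $a, b \in \Z$,
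\begin{equation} \label{eq:kernel}
K(a - \tfrac12, b - \tfrac12) = \oint \oint \frac{G(z)}{G(w)} \frac{u'(w)}{u(z) - u(w)} \frac{w^b \, \dx w \, \dx z}{(2 \pi \im)^2 z^{a+1}}, \qquad G(z) = \frac{\Phi(z)}{H(\rho^-; z) H(\rho^-; z^{-1})}.
\end{equation}

\paragraph{Proof of Proposition~\ref{prop:finite}.} Let $\rho^- = Y = (y_1, \dots, y_N)$. The numbers $u(y_i)$ are distinct by~\eqref{eq:u}, so we may define
\[
L_j(z) = \frac{\Phi(z)}{\Phi(y_j)} \prod_{i \neq j} \frac{u(z) - u(y_i)}{u(y_j) - u(y_i)}, \qquad A(x, j) = [z^x] L_j(z), \qquad B(j, x) = y_j^x,
\]
for $1 \leq j \leq N$ and integers $x > -N$. The Laurent series of $L_j$ involves only such $x$, and converges absolutely at each $y_i$. Thus the identity $L_j(y_i) = \delta_{ij}$ says that
\begin{equation} \label{eq:BA}
BA = I.
\end{equation}

\emph{The weights.} The bialternant formula~\cite[I.3]{mac} states that $s_\lambda(Y) = \det [y_j^{x_i}] / \det [y_j^{1-i}]$ if $\ell(\lambda) \leq N$, and $s_\lambda(Y) = 0$ otherwise. Lagrange interpolation gives $\Phi(z) u(z)^{j-1} = \sum_l L_l(z) \Phi(y_l) u(y_l)^{j-1}$ for $1 \leq j \leq N$. So for $\ell(\lambda) \leq N$,
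\[
D^1_\lambda(\Phi) \, s_\lambda(Y) = \det [A(x_i, j)] \, \det [B(j, x_i)] \cdot \frac{\det [\Phi(y_i) u(y_i)^{j-1}]}{\det [y_i^{1-j}]}.
\]
By Vandermonde's formula the last ratio is
\[
\prod_i \Phi(y_i) \prod_{i<j} \frac{u(y_j) - u(y_i)}{y_j^{-1} - y_i^{-1}} = \prod_i \Phi(y_i) \prod_{i<j} (1 - y_i y_j).
\]
Expanding the logarithm of this product gives exactly the exponent in~\eqref{eq:Z}. The ratio is therefore $Z$, and
\[
m(\lambda) = \det [A(x_i, j)] \, \det [B(j, x_i)].
\]

\emph{The correlations.} Partitions with $\ell(\lambda) \leq N$ correspond to sequences $x_1 > \dots > x_N > -N$. Put $a_i = k_i + 1/2$. Since $a_i > -N$, the event in~\eqref{eq:corr} is $\{a_1, \dots, a_n\} \subset \{x_1, \dots, x_N\}$. Let $T$ be a diagonal matrix whose entries $t_x$ vanish outside $\{a_1, \dots, a_n\}$. The Cauchy--Binet formula and~\eqref{eq:BA} give
\[
\sum_{\ell(\lambda) \leq N} m(\lambda) \prod_{i=1}^N (1 + t_{x_i}) = \det \big( B(I+T)A \big) = \det (I + BTA) = \det \big[ \delta_{ij} + t_{a_i} (AB)(a_i, a_j) \big]_{i,j=1}^n.
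\]
The sum converges absolutely because the series in~\eqref{eq:BA} do, and the last step is the identity $\det(I+PQ) = \det(I+QP)$ for finite matrices. Taking $T = 0$ shows that the total mass is $1$. Taking the coefficient of $t_{a_1} \cdots t_{a_n}$ shows that the left side of~\eqref{eq:corr} equals $\det [(AB)(a_i, a_j)]$.

\emph{The kernel.} By~\eqref{eq:u}, the integrand in~\eqref{eq:kernel} is, apart from the factor $z^{-a-1}$,
\[
\frac{\Phi(z)}{\Phi(w)} \prod_{i=1}^N \frac{u(z) - u(y_i)}{u(w) - u(y_i)} \cdot \frac{u'(w) \, w^b}{u(z) - u(w)}.
\]
By~\eqref{eq:contours}, the $w$ contour encloses every $y_j$, but none of the points $z^{\pm 1}$, $y_j^{-1}$ and no zero of $\Phi$. At $w = 0$ the integrand is $O(w^{N-1+b})$, hence regular for $b > -N$. Its residue at $w = y_j$ is $L_j(z) y_j^b$. The $z$ integral extracts the coefficient of $z^a$, and so
\[
K(a - \tfrac12, b - \tfrac12) = \sum_j A(a, j) \, y_j^b = (AB)(a, b) \qquad (a, b > -N). \tag*{$\square$}
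\]

\paragraph{Proof of Proposition~\ref{prop:bound}.} We choose the monic polynomials so that the columns of~\eqref{eq:D} are close to monomials. For $j \geq 0$ and $|z| = r$, consider the function of $w$
\[
\frac{\Phi(z)}{\Phi(w)} \, \frac{1 - \delta w^2}{1 - w u_\delta(z) + \delta w^2} \, w^{-j-1} = \frac{\Phi(z)}{\Phi(w)} \, \frac{1 - \delta w^2}{(1 - w/z)(1 - \delta wz)} \, w^{-j-1}.
\]
Its only poles in $|w| \leq R$ are $0$ and $z$. Expanding the left side in powers of $w$, we see that the residue at $0$ is $f_j(z) = \Phi(z) P_j(u_\delta(z))$ for a monic polynomial $P_j$ of degree $j$. The right side shows that the residue at $z$ is $-z^{-j}$. It also shows that on $|w| = R$ the function has modulus at most $c R^{-j-1}$, with $c$ depending only on $\delta, r, R, M$. By the residue theorem $|f_j(z) - z^{-j}| \leq c R^{-j}$, and hence
\[
|z^j f_j(z)| \leq 1 + c (r/R)^j \qquad \text{for } |z| = r.
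\]
By Parseval's identity, the sequence $(r^{x+j} [z^x] f_j)_{x \in \Z}$ has $\ell^2$ norm at most $1 + c(r/R)^j$. Since $\sum_i (x_i + i - 1) = |\lambda|$, Hadamard's inequality now gives
\[
r^{|\lambda|} |D^\delta_\lambda(\Phi)| = \Big| \det \big[ r^{x_i + j - 1} [z^{x_i}] f_{j-1} \big] \Big| \leq \prod_{j \geq 0} \big( 1 + c (r/R)^j \big) < \infty. \tag*{$\square$}
\]

\paragraph{Proof of Theorem~\ref{thm:corr}.} Fix the contours, and choose $\sigma > r_-$ so close to $r_-$ that $\sigma < |w|$ and $|z| < 1/\sigma$ on them. Then~\eqref{eq:contours} still holds with $\sigma$ in place of $r_-$. In particular $\sigma < \min(1, 1/r_+)$, and the points $z^{\pm 1}, w^{\pm 1}$ lie in the closed disc $\Delta$ of radius $1/\sigma$ about $0$.

The function $1/H(\rho^-; \cdot)$ is holomorphic and has no zeros in a larger disc, so its Taylor polynomials converge to it uniformly on $\Delta$. Perturb the nonconstant coefficients of the $N$th one slightly, keeping this convergence, so that it has $N$ distinct roots. For large $N$ no root lies in $\Delta$. The polynomial is then $\prod_{i=1}^N (1 - y_i z)$, for an alphabet $Y_N$ of $N$ distinct numbers with $0 < |y_i| < \sigma$, and
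\begin{equation} \label{eq:approx}
H(Y_N; \cdot) / H(\rho^-; \cdot) \to 1 \qquad \text{uniformly on } \Delta.
\end{equation}
For large $N$, Proposition~\ref{prop:finite} applies to $\rho^+$ and $Y_N$ with the given contours and the given $k_1, \dots, k_n$. It remains to let $N \to \infty$.

The kernels converge by~\eqref{eq:approx}. Cauchy's estimates for the logarithm of the ratio in~\eqref{eq:approx} give $|p_k(Y_N) - p_k(\rho^-)| \leq \varepsilon_N k \sigma^k$ with $\varepsilon_N \to 0$. Hence the constants~\eqref{eq:Z} converge, and $s_\lambda(Y_N) \to s_\lambda(\rho^-)$ for each $\lambda$. Finally, pick $\sigma < \tau < r < R < \min(1, 1/r_+)$. Apply Proposition~\ref{prop:bound} to $\Phi$ with $\delta = 1$ and radii $r < R$, and to $H(Y_N; \cdot)$ with $\delta = 0$ and radii $1/\tau < 1/\sigma$. By~\eqref{eq:approx}, a single $M$ works for all large $N$. Using~\eqref{eq:common} we get
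\[
|D^1_\lambda(\Phi) \, s_\lambda(Y_N)| \leq C' (\tau/r)^{|\lambda|},
\]
with $C'$ independent of $\lambda$ and $N$. The right side is summable, since $\sum_\lambda q^{|\lambda|} = \prod_{k \geq 1} (1-q^k)^{-1}$ for $0 < q < 1$. Dominated convergence yields absolute summability, total mass $1$, and~\eqref{eq:corr}. \hfill $\square$

\section{Concluding remarks} \label{sec:rem}

Three features of the argument are worth recording.

First, the symplectic and orthogonal Cauchy identities were not assumed. They are the statement that the total mass is $1$, which for finite alphabets is $\det(BA) = 1$. The normalization appears as a ratio of two alternants, as in the bialternant formula for tilted Toeplitz minors in~\cite{pet}.

Second, the two measures differ only by the factor $1-z^2$ in $\Phi$, so no appeal to the involution $\omega$ is needed. In fact the orthogonal measure is the symplectic one with $p_k(\rho^+)$ replaced by $p_k(\rho^+) - 1 - (-1)^k$.

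Third, the form~\eqref{eq:kernel} explains the rational factor in Betea's kernels: it is the ordinary Cauchy kernel $\dx u(w) / (u(z) - u(w))$ written in the coordinate $u = z + z^{-1}$. In the coordinate $u_0 = z^{-1}$ the same expression is $\dx w / (w(1 - w/z))$, which is the factor in Okounkov's kernel for the Schur measure.

\end{document}
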